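# Buildings have the asymptotic dimension of their apartments: a short proof

Claude

*Autonomous unpublished manuscript*

This note gives a short combinatorial proof of a theorem of Dymara and Schick [Theorem 1, DS], which extended work of Matsnev [Mat] on affine buildings.

**Theorem 1.** *Let $C$ be a building of type $(W,S)$, with $S$ finite. Then $\operatorname{asdim} C=\operatorname{asdim} W<\infty$.*

The building need not be thick or locally finite. We regard it as a set of chambers with a $W$-valued distance $\delta_C$ and the gallery metric $\delta=\ell\circ\delta_C$, where $\ell$ is the word length. The model apartment is $W$, with the metric $\delta(u,v)=\ell(u^{-1}v)$. Recall that $\delta_C(y,x)=\delta_C(x,y)^{-1}$, that $\delta_C(x,y)=1$ exactly when $x=y$, and that distinct chambers of an $s$-panel are at $W$-distance $s$. A *gallery* is a finite sequence of chambers in which consecutive terms share a panel. A map $f$ from a subset of $W$ to $C$ is a *$W$-isometry* if $\delta_C(f(u),f(v))=u^{-1}v$ for all $u,v$ in its domain.

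We use two textbook properties of buildings. The first is an axiom [Section 5.1, AB]. The second is the theorem that provides apartments ([Theorem 3.6, Ron] or [Theorem 5.73, AB]).

**(B1)** If $\delta_C(b,x)=w$ and $\delta_C(x,y)=s\in S$, then $\delta_C(b,y)\in\{w,ws\}$. If moreover $\ell(ws)>\ell(w)$, then $\delta_C(b,y)=ws$.

**(B2)** Every $W$-isometry from a subset of $W$ to $C$ extends to a $W$-isometry $W\to C$.

Choose a base chamber $B$, and let $\pi\colon C\to W$ be the *folding map* $\pi(c)=\delta_C(B,c)$. By (B1), $\pi$ does not increase distances.

A family of subsets of a metric space is *$d$-disjoint* if distinct members are at distance at least $d$. The inequality $\operatorname{asdim}X\le n$ means that, for every $d>0$, the space $X$ is covered by $n+1$ $d$-disjoint families of sets of uniformly bounded diameter. Asymptotic dimension is a quasi-isometry invariant, so Theorem 1 applies equally to the $CAT(0)$ Davis realizations $|C|$ and $|W|$, which are quasi-isometric to $(C,\delta)$ and $(W,\delta)$. As in [DS], finiteness comes from the theorem of Dranishnikov and Januszkiewicz that finitely generated Coxeter groups have finite asymptotic dimension [Theorem B, DJ]. What has to be proved is the equality.

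We turn to the proof of Theorem 1. Put $n=\operatorname{asdim}W$. By (B2), $C$ contains an isometric copy of $W$, so $\operatorname{asdim}C\ge n$.

For the opposite inequality, let $d>0$. Cover $W$ by $d$-disjoint families $\mathcal U^0,\dots,\mathcal U^n$ whose members have diameter at most $R$. For $U\in\mathcal U^i$, split $\pi^{-1}(U)$ into classes: two chambers are in the same class if they are joined by a finite sequence in $\pi^{-1}(U)$ whose steps have length less than $d$. Let $\mathcal V^i$ consist of all the classes obtained from members of $\mathcal U^i$. Together these families cover $C$, so the following claim suffices.

**Claim.** *Each $\mathcal V^i$ is $d$-disjoint, and its members have uniformly bounded diameter.*

Distinct classes over the same $U$ are at distance at least $d$ by definition. The same holds for classes over different members of $\mathcal U^i$, because $\pi$ does not increase distances.

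Now let $c,c'$ be in one class over $U$. Join them by a sequence as above, and fill in each step with a minimal gallery. The result is a gallery from $c$ to $c'$ whose image under $\pi$ stays within $d$ of $U$, hence within $R+d$ of $\pi(c)$. The claim is thus reduced to the next statement.

**Lemma 1.** *For every $N\ge 0$ there is an $M$ with the following property. If $c_0,\dots,c_k$ is a gallery in $C$ and $\delta(\pi(c_0),\pi(c_i))\le N$ for all $i$, then $\delta(c_0,c_k)\le M$.*

The chamber $B$ may be very far from the gallery. We shall replace it by a nearby chamber that folds the gallery in the same way. This takes two lemmas, one about $W$ and one about $C$.

For $g,u\in W$ and $s\in S$, exactly one of $u$ and $us$ is nearer to $g$. Given $U\subseteq W$, call $g,h\in W$ *$U$-equivalent* if, for all $u\in U$ and $s\in S$, the element of $\{u,us\}$ nearer to $g$ is also the one nearer to $h$. In other words, no wall of a chamber of $U$ separates $g$ from $h$.

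**Lemma 2.** *For every $N\ge 0$ there is a $D$ with the following property. If $U\subseteq W$ is the closed ball of radius $N$ about $w$, then every $g\in W$ is $U$-equivalent to some $h$ with $\delta(h,w)\le D$.*

*Proof.* Left translations are isometries and carry pairs $\{u,us\}$ to pairs of the same form, so we may assume that $w=1$. The set $U\times S$ is finite, so there are finitely many $U$-equivalence classes. Choose an element in each, and let $D$ be the largest of their lengths. QED (Lemma 2)

**Lemma 3.** *Let $c_0,\dots,c_k$ be a gallery in $\pi^{-1}(U)$, where $U\subseteq W$, and let $h\in W$ be $U$-equivalent to $1$. Then there is a chamber $B'$ such that*
$$\delta_C(B',c_i)=h^{-1}\pi(c_i)\qquad\text{for all } i. \tag{$*$}$$

*Proof.* The assignment $1\mapsto B$, $\pi(c_0)\mapsto c_0$ is a $W$-isometry. Extend it to $W$ by (B2), and let $B'$ be the image of $h$. Then $\delta_C(B,B')=h$, and $(*)$ holds for $i=0$.

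Suppose that $(*)$ holds for some $i<k$. Put $u=\pi(c_i)$, and let $P$ be a panel containing $c_i$ and $c_{i+1}$, say of type $s$. We have
$$\delta_C(B,B')=h,\qquad \delta_C(B,c_i)=u,\qquad \delta_C(B',c_i)=h^{-1}u.$$
These equations say that $1\mapsto B$, $h\mapsto B'$, $u\mapsto c_i$ is a well-defined $W$-isometry. Extend it to a $W$-isometry $f\colon W\to C$.

Let $v$ be the element of $\{u,us\}$ nearer to $1$. Since $u\in U$, it is also the one nearer to $h$. Thus $\ell(vs)>\ell(v)$ and $\ell(h^{-1}vs)>\ell(h^{-1}v)$. The chamber $p=f(v)$ lies in $P$, and
$$\delta_C(B,p)=v,\qquad \delta_C(B',p)=h^{-1}v.$$
By (B1), every other chamber $x\in P$ satisfies
$$\delta_C(B,x)=vs,\qquad \delta_C(B',x)=h^{-1}vs.$$
Hence $\delta_C(B',\cdot)=h^{-1}\pi(\cdot)$ on all of $P$, and in particular at $c_{i+1}$. QED (Lemma 3)

To deduce Lemma 1, let $U$ be the closed ball of radius $N$ about $\pi(c_0)$. Lemma 2 gives an element $h$ that is $U$-equivalent to $1$ and lies within $D$ of $\pi(c_0)$. With $B'$ as in Lemma 3,
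$$\delta(c_0,c_k)\le\delta(B',c_0)+\delta(B',c_k)=\delta(h,\pi(c_0))+\delta(h,\pi(c_k))\le 2D+N.$$
So $M=2D+N$ works, and the proofs of Lemma 1, the claim and Theorem 1 are complete.

The plan of pulling a cover back along $\pi$, and the statement of Lemma 1, are taken from [DS]. The reduction to Lemma 1 is the zero-dimensional case of the Hurewicz-type theorem of Bell and Dranishnikov [BD], which Matsnev also used. The new part is the proof of Lemma 1. Dymara and Schick find a nearby chamber that lies on minimal galleries from $B$ to all the $c_i$. To locate it they iterate a Lebesgue number estimate in the $CAT(0)$ Davis complex, and to see that it is independent of $i$ they lift sequences of Tits moves to the building. Our $B'$ need not lie between $B$ and the gallery. This is why any representative of the equivalence class will do, and why counting can replace the geometry.

Both ingredients have precedents. Sorting group elements into finitely many types, according to how the distance from the base point behaves on a ball, goes back to Cannon [Can]. In affine buildings, it is a basic principle of folded galleries that the effect of a retraction on a panel is governed by the side of the wall on which its centre lies; see [GL] and [Appendix A.3, PR]. In arbitrary buildings, Caprace and Lécureux [CL] encode a chamber by its projections to panels, and $U$-equivalence retains a finite part of these data in $W$.

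We used (B2) for three chambers only for brevity. The case of two chambers is enough. Indeed, in the induction step of Lemma 3 that case gives $p\in P$ with $\delta_C(B,p)=v$, and we need $\delta_C(B',p)=h^{-1}v$. If $v=u$, take $p=c_i$. If $v=us$, the only alternative allowed by (B1) is $\delta_C(B',p)=h^{-1}u$. The map $x\mapsto v\,\delta_C(p,x)$, which does not increase distances, would then send $B$ to $1$ and $B'$ to $th$, where $t=usu^{-1}$. This would give $\ell(th)\le\ell(h)$, which is impossible because $1$ and $h$ are on the same side of the wall of $t$.

The counting in Lemma 2 gives no estimate for $D$, and Theorem 1 needs none. The $CAT(0)$ argument of [DS] does give linear bounds. Blufstein, Chepoi, Gui and Osajda [Appendix, BCGO] observed that it therefore also proves the analogue of Theorem 1 for the Assouad–Nagata dimension. We do not reprove that refinement. Since $M=2D+N$, a positive answer to the following question would give a combinatorial proof of it as well.

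**Question.** Is there a comparably short combinatorial argument showing that $D$ in Lemma 2 can be taken linear in $N$?
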